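\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
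\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fraq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Higher syzygies of multiplier ideals]{Higher syzygies of multiplier ideals on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Lazarsfeld and Lee \cite{LL} discovered that the minimal syzygies of a multiplier ideal on a smooth variety cannot vanish to high order. With Smith \cite{LLS}, they obtained a version of this for first syzygies at Cohen--Macaulay points. Our aim here is to treat all syzygies at arbitrary points, and to find the optimal exponents.

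We begin with the notation and the earlier statements. Let $(X,\Delta)$ be a pair: thus $X$ is a normal complex variety, and $\Delta$ is an effective $\QQ$-divisor with $K_X+\Delta$ $\QQ$-Cartier. We assume that $d=\dim X\ge 2$, since there are no syzygies on a curve. Let $(\OO,\frakm)$ be the local ring of a closed point $x\in X$, and let
\[ \JJ \ = \ \JJ\big((X,\Delta);\frb^\lambda\big)_x \ \subseteq \ \OO \]
be the multiplier ideal attached to a non-zero ideal $\frb\subseteq\OO_X$ and a rational number $\lambda>0$. Take a minimal free resolution
\[
\xymatrix{ \ldots \ar[r]^{u_3} & F_2 \ar[r]^{u_2} & F_1 \ar[r]^{u_1} & F_0 \ar[r] & \JJ \ar[r] & 0. }
\]
For $p\ge1$, a \emph{minimal $p$-th syzygy} of $\JJ$ is an element of $\Syz_p(\JJ)=\Image(u_p)$ that does not belong to $\frakm\cdot\Syz_p(\JJ)$. It \emph{vanishes modulo} an ideal $I$ if it lies in $I\cdot F_{p-1}$. We denote integral closure by a bar, and we set
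\[ k_p \ = \ \max\{1,\ d+1-p\}. \]

When $x$ is a smooth point, the theorem of \cite{LL} says that no minimal $p$-th syzygy of $\JJ$ vanishes modulo $\frakm^{k_p}$.\footnote{See \cite{Kim} for plurisubharmonic weights on manifolds. For high syzygies of arbitrary modules over a local ring, Aberbach, Hosry and Striuli \cite{AHS} prove Artin--Rees statements of a similar shape, with constants that depend on the ring.} The main theorem of \cite{LLS} says that if $\OO$ is Cohen--Macaulay and $\frc$ is generated by a system of parameters, then no minimal \emph{first} syzygy vanishes modulo $\frc^d$. Higher syzygies are left open there, apart from a conditional statement \cite[Remark 2.1]{LLS}. Our first result covers every $p$. When $p=1$ it also removes the Cohen--Macaulay hypothesis and enlarges the ideal.

\begin{theoremalpha}\label{ThmA}
Let $\frc\subseteq\OO$ be generated by a system of parameters, and let $p\ge1$. Assume either that $p=1$ or that $\OO$ is Cohen--Macaulay. Then no minimal $p$-th syzygy of $\JJ$ vanishes modulo any one of the following ideals:
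\begin{enumerate}
\item[(i)] $\frc^{k_p}$;
\item[(ii)] $\frc\cap\ol{\frc^d}$;
\item[(iii)] $\frc\cap\ol{\frakm^{k_p}}$, provided that $\frc$ is a reduction of $\frakm$.
\end{enumerate}
\end{theoremalpha}

Replacing the parameter ideal by a multiplier ideal gives a statement with no hypothesis on the point.

\begin{theoremalpha}\label{ThmB}
Let $x\in X$ be any point, and let $\Delta'$ be any divisor such that $(X,\Delta')$ is a pair, for instance $\Delta'=\Delta$. For every $p\ge1$, no minimal $p$-th syzygy of $\JJ$ vanishes modulo
\[ \JJ\big((X,\Delta');\frakm^d\big)_x \ \cap \ \ol{\frakm^{k_p}}. \]
\end{theoremalpha}

\noi At a smooth point $\JJ(X,\frakm^d)_x=\frakm$, so this contains the theorem of \cite{LL} for all $p$. In general the displayed ideal contains $\tau\cdot\frakm^d$, where $\tau=\JJ((X,\Delta');\OO_X)_x$. The corresponding result of \cite{LLS} has $\tau\cdot\frakm^{2d-1}$, and applies to first syzygies at Cohen--Macaulay points.

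We turn next to bounds that depend on the dimension alone. In \cite{LLS} one finds the exponent $2d-1$ for first syzygies at log terminal points, and at $\QQ$-Gorenstein rational singularities. The optimal exponents are as follows.

\begin{theoremalpha}\label{ThmC}
\leavevmode
\begin{enumerate}
\item[(i)] At an arbitrary point, no minimal first syzygy of $\JJ$ vanishes modulo $\frakm\cdot\ol{\frakm^d}$. In particular, none vanishes modulo $\frakm^{d+1}$.
\item[(ii)] If $X$ has rational singularities at $x$, then for every $p\ge1$ no minimal $p$-th syzygy of $\JJ$ vanishes modulo $\ol{\frakm^d}$.
\item[(iii)] If $X$ has Du Bois singularities at $x$, then for every $p\ge1$ no minimal $p$-th syzygy of $\JJ$ vanishes modulo $\ol{\frakm^{d+1}}$.
\end{enumerate}
These exponents are best possible for every $d\ge2$, and in \textup{(ii)} and \textup{(iii)} for every $p$.
\end{theoremalpha}

\noi Statement (ii) applies whenever $X$ carries a KLT boundary \cite[Theorem 5.22]{KM}. Statement (iii) applies whenever it carries a log canonical one \cite{KK}, whether or not $\OO$ is Cohen--Macaulay.

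There remains the question whether the special role of $p=1$ in Theorems \ref{ThmA} and \ref{ThmC}(i) is genuine. It is, and raising the exponents does not help.

\begin{theoremalpha}\label{ThmD}
Given $d\ge3$ and $N\ge1$, there exist a normal isolated singularity $x\in X$ of dimension $d$ with $K_X$ Cartier, a reduction $\frc$ of $\frakm$ generated by a system of parameters, and a multiplier ideal $\JJ=\JJ(X,\frakm^\lambda)_x$, such that for every $p\ge2$ some minimal $p$-th syzygy of $\JJ$ vanishes modulo $\frc^N$.
\end{theoremalpha}

\noi Since normal surfaces are Cohen--Macaulay, the conclusion of Theorem \ref{ThmA} therefore holds at all points of all $d$-dimensional pairs precisely when $p=1$ or $d=2$.

As in \cite{LL} and \cite{LLS}, we show that a syzygy is not minimal by moving its class into an exact complex of Skoda type. The difference is that the lifting is done with \v Cech cochains on a resolution of singularities. There the Koszul complex on a system of parameters is acyclic in positive degrees in a \emph{filtered} sense, however bad the singularity may be. This refines the observation of Roberts \cite{Rob} that a resolution provides a maximal Cohen--Macaulay complex (see also \cite{IMSW}, \cite{EMRS}). We have also borrowed from Ma, McDonald, R.G. and Schwede \cite{MMRS} the idea of expressing Brian\c con--Skoda statements as the vanishing of maps in the derived category.

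The filtered acyclicity is the subject of \S 1. In \S 2 we deduce Theorems \ref{ThmA} and \ref{ThmB} and the bounds in Theorem \ref{ThmC}, and in \S 3 we prove Theorem \ref{ThmD}. Some corollaries, and the examples showing that the exponents are optimal, appear in \S 4.

\section{Filtered Koszul Complexes on a Resolution}

This section contains the vanishing statement on which Theorems \ref{ThmA} and \ref{ThmB} rest.

Fix an $\frakm$-primary ideal $\frc=(z_1,\ldots,z_r)\subseteq\OO$, which we also view as an ideal sheaf cosupported at $x$. Let $K$ be the Koszul complex on the $z_j$, so that $K_i=\Lambda^i\otimes\OO$ with $\Lambda^i=\Lambda^i\CC^r$. Choose a projective log resolution $\mu:Y\lra X$ of $(X,\Delta)$, $\frb$ and $\frc$, and write
\begin{gather*}
\frb\cdot\OO_Y=\OO_Y(-B), \qquad \frc\cdot\OO_Y=\OO_Y(-C),\\
\LL=\OO_Y\big(K_Y-\lfloor\mu^*(K_X+\Delta)+\lambda B\rfloor\big).
\end{gather*}
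From now on we replace $Y$ by its base change to $\Spec\OO$. Then $H^0(Y,\LL)=\JJ$, and $H^0(Y,\OO_Y(-aC))=\ol{\frc^a}$ for $a\ge0$.

The relative Kawamata--Viehweg theorem \cite[Corollary 2.68]{KM} asserts that $R^i\mu_*\OO_Y(K_Y+\lceil P\rceil)=0$ for $i>0$ whenever $P$ is a $\mu$-nef $\QQ$-divisor whose fractional part has simple normal crossing support. In particular,
\begin{equation}\label{vanishing}
H^i(Y,\LL)=0 \quad\text{and}\quad H^i\big(Y,\omega_Y(-jC)\big)=0 \qquad (i>0,\ j\ge0).
\end{equation}
The first of these is local vanishing for multiplier ideals \cite[9.4.17]{PAG}.

\begin{lemma}\label{dual.van}
If $0\le a\le b$, then
\[ H^i\big(Y,\OO_Y(bC)/\OO_Y(aC)\big)=0 \qquad \text{for } i<d-1. \]
\end{lemma}

\begin{proof}
The sheaf in question is filtered by the sheaves $\OO_C(jC)$ with $a<j\le b$, so it suffices to treat these for $j\ge1$. Since $\frc$ is $\frakm$-primary, $C$ is a projective Gorenstein scheme of pure dimension $d-1$ over $\CC$, with dualizing sheaf $\omega_Y(C)|_C$. Thus $H^i(\OO_C(jC))$ is dual to
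\[ H^{d-1-i}\big(\omega_Y(-(j-1)C)|_C\big). \]
This vanishes when $d-1-i>0$, by \eqref{vanishing} and the exact sequence
\[ 0\to\omega_Y(-jC)\to\omega_Y(-(j-1)C)\to\omega_Y(-(j-1)C)|_C\to0. \qedhere \]
\end{proof}

All complexes will be indexed homologically. For each $m\ge0$ we define two complexes $\cK^m\subseteq\cE^m$ on $Y$. Both have the Koszul differential, and their terms are
\[
\cE^m_i=\Lambda^i\otimes\OO_Y\big((i-m)C\big),\qquad
\cK^m_i=\Lambda^i\otimes\OO_Y\big(\min\{i-m,0\}\,C\big).
\]
The $z_j$ generate the line bundle $\OO_Y(-C)$, so $\cE^m$ is exact. The two complexes agree in degrees $\le m$, and hence they coincide if $m\ge r$. The $\cK^m$ form a decreasing filtration of $\cK^0=K\otimes\OO_Y$, and
\begin{equation}\label{filtered}
\ol{\frc^a}\cdot\cK^m \ \subseteq \ \cK^{m+a} \qquad (a\ge0).
\end{equation}

Fix a finite affine cover of $Y$. For a bounded complex $\cA$ of coherent sheaves on $Y$, let $D(\cA)$ be the total \v Cech complex, in which $b$-cochains of $\cA_j$ have degree $j-b$. Its homology $\HH_i(\cA)$ is the hypercohomology of $\cA$ in degree $-i$. The functor $D$ is exact, and it carries exact complexes to exact complexes.

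\begin{lemma}\label{acyclic}
Assume that $r=d$. Then for every $m\ge0$:
\begin{enumerate}
\item[(i)] $\HH_i(\cK^m)=0$ for $i\ge1$;
\item[(ii)] the map $\HH_0(\cK^m)\lra\HH_0(\cK^0)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cQ^m=\cE^m/\cK^m$. Since $\cK^m=\cE^m\cap\cK^0$ inside $\cE^0$, there is an inclusion $\cQ^m\subseteq\cQ^0$. The exactness of $\cE^m$ gives isomorphisms
\[ \HH_i(\cK^m)\ \cong\ \HH_{i+1}(\cQ^m), \]
compatible with the maps to the corresponding groups for $m=0$.

The complexes $\cQ^m$ and $\cQ^0/\cQ^m$ live in degrees $\le d$, and their terms are direct sums of sheaves $\OO_Y(bC)/\OO_Y(aC)$ with $0\le a\le b$. By Lemma \ref{dual.van}, these terms have no cohomology below degree $d-1$. Therefore
\[ \HH_i(\cQ^m)\ =\ \HH_i(\cQ^0/\cQ^m)\ =\ 0 \qquad\text{for } i\ge2. \]
The first vanishing gives (i). The second shows that $\HH_1(\cQ^m)$ injects into $\HH_1(\cQ^0)$, which is (ii).
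\end{proof}

Here is the main result of the section.

\begin{theorem}\label{key}
Assume that $r=d$, so that $z_1,\ldots,z_d$ is a system of parameters. Let $(G,\partial)$ be a complex of free $\OO$-modules with $G_i=0$ for $i<0$, and let $p\ge1$. Suppose that there are integers $a_1,\ldots,a_p\ge0$ such that
\[ \partial(G_i)\subseteq\ol{\frc^{a_i}}\cdot G_{i-1}\quad(1\le i\le p), \qquad a_1+\cdots+a_p\ge d. \]
Then every map of complexes $\phi:G\lra K$ induces the zero map
\[ H_p(G\otimes\JJ)\lra H_p(K\otimes\JJ). \]
\end{theorem}

\begin{proof}
Set $a_i=0$ for $i>p$, and put $w_0=0$ and $w_i=a_1+\cdots+a_i$. Let $\iota:K\lra D(\cK^0)$ be the natural map. We first construct a map of complexes $\psi:G\lra D(\cK^0)$ such that
\begin{equation}
\psi_0=\iota\phi_0 \qquad\text{and}\qquad \psi_i(G_i)\subseteq D_i(\cK^{w_i}) \ \text{ for all } i. \tag{*}
\end{equation}
Suppose that $\psi$ has been defined in degrees $<i$, where $i\ge1$, and let $e$ be a basis element of $G_i$. Then $\psi_{i-1}(\partial e)$ is a cycle, and by \eqref{filtered} it lies in $D_{i-1}(\cK^{w_i})$. We claim that it is a boundary in $D(\cK^{w_i})$. If $i\ge2$, this is Lemma \ref{acyclic}(i). If $i=1$, then it is the boundary of $\iota\phi_1(e)$ in $D(\cK^0)$, and Lemma \ref{acyclic}(ii) applies. We take $\psi_i(e)$ to be an element of $D_i(\cK^{w_i})$ with this boundary.

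The map $\psi-\iota\phi$ vanishes in degree zero, its source is free, and its target has no homology in positive degrees. So the usual induction, starting from the zero homotopy on $G_0$, shows that $\psi$ and $\iota\phi$ are homotopic.

Now we bring in $\JJ=H^0(Y,\LL)$. Multiplication of cochains by sections defines a map of complexes
\[ \nu: D(\cK^0)\otimes\JJ\lra D(\cK^0\otimes\LL), \]
which is compatible with the filtration by the $\cK^m$. The composition
\[ \nu\circ(\iota\otimes1):K\otimes\JJ\lra D(\cK^0\otimes\LL) \]
is a quasi-isomorphism, because $\LL$ has no higher cohomology.

Let $\gamma\in G_p\otimes\JJ$ be a cycle. By the homotopy, the image of $(\phi\otimes1)(\gamma)$ under this quasi-isomorphism is homologous to $\nu(\psi\otimes1)(\gamma)$. Since $w_p\ge d$, it follows from (*) that the latter cycle lies in the subcomplex
\[ D(\cK^d\otimes\LL)\ =\ D(\cE^d\otimes\LL). \]
This subcomplex is exact. Hence $(\phi\otimes1)(\gamma)$ is a boundary.
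\end{proof}

\begin{remark}
The construction of $\psi$ takes the place of the zig-zag argument of \cite[Proposition 1.1]{LL}. In the smooth case, a bound on a sum of orders like $a_1+\cdots+a_p$ appears in \cite[Variant 2.4]{LL}.
\end{remark}

\section{Proofs of Theorems A, B and C}

We first restate the problem in terms of Tor. Write $\CC=\OO/\frakm$.

\begin{lemma}\label{criterion}
Let $I\subseteq\frakm$ be an ideal. Some minimal $p$-th syzygy of $\JJ$ vanishes modulo $I$ if and only if the map
\[ \Tor_p(\OO/I,\JJ)\lra\Tor_p(\CC,\JJ) \]
is non-zero.
\end{lemma}

\begin{proof}
The target is $F_p/\frakm F_p$, which $u_p$ identifies with $\Syz_p(\JJ)/\frakm\Syz_p(\JJ)$. The image consists of the classes of those $e\in F_p$ for which $u_p(e)\in IF_{p-1}$.
\end{proof}

Keep the notation $\frc$ and $K$ of \S 1. Since $K$ need not be a resolution, some care is required in passing from Tor to Koszul homology. Let us say that an ideal $I$ is \emph{null on $K$} if the composition
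\[ I\ \subseteq\ \OO=K_0\lra K \]
is zero in the derived category of $\OO$-modules. This property passes to smaller ideals. If the $z_j$ form a regular sequence, then $\frc$ itself is null on $K$.

\begin{lemma}\label{factor}
Let $G$ be a free resolution of $\OO/I$ with $G_0=\OO$.
\begin{enumerate}
\item[(i)] Assume that $r=d$, that $I$ is null on $K$, and that $G$ and $p$ satisfy the hypotheses of Theorem \ref{key}. Then no minimal $p$-th syzygy of $\JJ$ vanishes modulo $I$.
\item[(ii)] Let $G'$ be the subcomplex $G_1\to G_0$ of $G$, and let $\phi:G'\lra K$ be a map of complexes that is the identity in degree zero. If $\phi$ induces the zero map $H_1(G'\otimes\JJ)\lra H_1(K\otimes\JJ)$, then no minimal first syzygy of $\JJ$ vanishes modulo $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By hypothesis, $\OO\lra K$ factors through a morphism $\OO/I\lra K$ in the derived category. This is represented by a map of complexes $G\lra K$. The composition $\OO/I\lra K\lra\CC$ is a homomorphism of modules taking $1$ to $1$, so it is the natural projection. Thus the map of Lemma \ref{criterion} factors as
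\[ H_p(G\otimes\JJ)\lra H_p(K\otimes\JJ)\lra\Tor_p(\CC,\JJ), \]
and the first arrow vanishes by Theorem \ref{key}.

(ii) Let $P$ be a free resolution of $\CC$, and lift the projections onto $\CC$ to maps $G\lra P$ and $K\lra P$. The compositions $G'\to G\to P$ and $G'\to K\to P$ agree on $H_0$, and so are homotopic. Therefore the composition
\[ H_1(G'\otimes\JJ)\lra\Tor_1(\OO/I,\JJ)\lra\Tor_1(\CC,\JJ) \]
is zero. The first arrow is surjective, so the second vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $K$ be the Koszul complex on the given system of parameters. Suppose first that $p=1$. All three ideals are then contained in $I=\frc\cap\ol{\frc^d}$. Since $I\subseteq\frc$, there is a map $\phi:G'\lra K$ that is the identity in degree zero. Theorem \ref{key} applies to $G'$ with $a_1=d$, and we conclude by Lemma \ref{factor}(ii).

Now let $\OO$ be Cohen--Macaulay. Every ideal contained in $\frc$ is then null on $K$. By Lemma \ref{factor}(i), it is enough to exhibit a suitable resolution in each case.

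For (i), let $A=\CC[t_1,\ldots,t_d]$ act on $\OO$ by $t_j\mapsto z_j$. The $z_j$ form a regular sequence, so $\Tor^A_i(\CC,\OO)=0$ for $i>0$. Hence the same holds with $A/(t)^{k_p}$ in place of $\CC$. The minimal graded resolution of $A/(t)^{k_p}$ therefore yields, by base change, a resolution of $\OO/\frc^{k_p}$. For this resolution one can take $a_1=k_p$ and $a_2=\cdots=a_p=1$, and the sum $k_p+p-1$ is at least $d$.

For (ii), use any resolution with $G_0=\OO$, and take $a_1=d$ and $a_2=\cdots=a_p=0$.

For (iii), use the minimal resolution. Here $\ol{\frc^a}=\ol{\frakm^a}$ for all $a$, and in particular $\ol{\frc}=\frakm$. So minimality again allows us to take $a_1=k_p$ and $a_2=\cdots=a_p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The residue field being infinite, we can choose a reduction $\frc=(z_1,\ldots,z_d)$ of $\frakm$. Put
\[ \JJ_j\ =\ \JJ\big((X,\Delta');\frakm^j\big)_x\ \subseteq\ \OO. \]
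By \cite[Theorem 1.3]{LLS}, the Skoda complex
\[ 0\lra\Lambda^d\otimes\JJ_0\lra\cdots\lra\Lambda^1\otimes\JJ_{d-1}\lra\JJ_d\lra0 \]
is an exact subcomplex of $K$. The map $\JJ_d\lra K$ factors through it, so $\JJ_d$ is null on $K$. The same is then true of $I=\JJ_d\cap\ol{\frakm^{k_p}}$. Now apply Lemma \ref{factor}(i) to the minimal resolution of $\OO/I$, with $a_1=k_p$ and $a_2=\cdots=a_p=1$.
\end{proof}

We come to Theorem \ref{ThmC}. The assertion about optimality will be verified in Example \ref{cones}.

\begin{proof}[Proof of Theorem \ref{ThmC}\textup{(i)}]
This time we take $\frc=\frakm$, with any set of generators $z_1,\ldots,z_r$. Let $I=\frakm\cdot\ol{\frakm^d}$, and let $G'$ be as in Lemma \ref{factor}. Every element of $I$ is a combination of the $z_j$ with coefficients in $\ol{\frakm^d}$. So there is a map $\phi:G'\lra K$, equal to the identity in degree zero, such that
\[ \phi(G_1)\ \subseteq\ \ol{\frakm^d}\cdot K_1. \]
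Since $\cK^{d+1}_1=\Lambda^1\otimes\OO_Y(-dC)$, the map
\[ H_1(G'\otimes\JJ)\lra H_1(K\otimes\JJ)\ \cong\ \HH_1(\cK^0\otimes\LL) \]
factors through $\HH_1(\cK^{d+1}\otimes\LL)$. By Lemma \ref{factor}(ii), it suffices to show that this last group is zero.

Let $\cH_i$ be the homology sheaves of $\cK^{d+1}\otimes\LL$. The group in question is filtered by subquotients of the groups $H^{i-1}(Y,\cH_i)$. Now $\cK^{d+1}$ agrees with the exact complex $\cE^{d+1}$ in degrees $\le d+1$, and so $\cH_i=0$ for $i\le d$. For $i\ge d+1$ one has $H^{i-1}(Y,\cH_i)=0$, because the fibres of $\mu$ have dimension at most $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}\textup{(ii)} and \textup{(iii)}]
Let $\frc=(z_1,\ldots,z_d)$ be a reduction of $\frakm$. A rational singularity is Cohen--Macaulay, and it satisfies $\ol{\frc^d}\subseteq\frc$ by the Brian\c con--Skoda theorem of Lipman and Teissier \cite[Theorem 2.1]{LT}. Thus $\frc\cap\ol{\frc^d}=\ol{\frakm^d}$, and (ii) follows from Theorem \ref{ThmA}(ii).

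For (iii), it suffices to show that $I=\ol{\frakm^{d+1}}=\ol{\frc^{d+1}}$ is null on $K$, since Lemma \ref{factor}(i) then applies with $a_1=d+1$ and $a_2=\cdots=a_p=0$. This is a derived form of the Brian\c con--Skoda theorem for Du Bois singularities in \cite{MMRS}, and we include the argument.

We may assume that $X$ is Du Bois, meaning that the natural map $\OO_X\lra\DB{X}$ is an isomorphism. Let $\pi:Z\lra X$ be the normalized blow-up of $\frc$, write $\frc\cdot\OO_Z=\OO_Z(-E)$, and put $\Sigma=E_{\mathrm{red}}$. As $\pi$ is an isomorphism away from $x$, there is an exact triangle
\[ \DB{X}\lra\DB{\{x\}}\oplus R\pi_*\DB{Z}\lra R\pi_*\DB{\Sigma}\overset{+1}{\lra} \]
by \cite[Proposition 4.11]{DuB}. Map $R\pi_*\OO_Z(-E)$ to the middle term by zero in the first summand and by the natural map in the second. The composition to $R\pi_*\DB{\Sigma}$ factors through $R\pi_*$ of the zero map $\OO_Z(-E)\lra\OO_\Sigma$. So our map lifts to a morphism
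\[ \rho:R\pi_*\OO_Z(-E)\lra\DB{X}\ \cong\ \OO_X, \]
which is the identity away from $x$.

Now localize at $x$. The terms $\Lambda^i\otimes\OO_Z((i-d-1)E)$, for $0\le i\le d$, form an exact subcomplex of $K\otimes\OO_Z(-E)$. Hence the middle arrow in
\[ I\lra R\pi_*\OO_Z(-(d+1)E)\lra K\otimes R\pi_*\OO_Z(-E)\overset{1\otimes\rho}{\lra}K \]
is zero in the derived category. The whole composition is equal to
\[ I\lra R\pi_*\OO_Z(-E)\overset{\rho}{\lra}\OO\lra K. \]
The map $I\lra\OO$ occurring here is a homomorphism of modules which agrees generically with the inclusion, and so it is the inclusion. Thus $I$ is null on $K$.
\end{proof}

\begin{remark}
All that we have used about $\JJ$ is that it is the direct image of a line bundle on a resolution whose higher direct images vanish. (This property persists when the bundle is pulled back to a higher resolution.) So the same bounds hold for the module $(\mu_*\omega_Y)_x$, and for every non-zero integrally closed ideal on a rational surface singularity.
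\end{remark}

\section{Proof of Theorem D}

The plan is to construct a cone having a minimal equation that lies in a high power of a parameter ideal. Such an equation gives rise to the required syzygies through the change of rings spectral sequence. We may assume that $N\ge3$.

Let $s_0,\ldots,s_{d-1}$ and $t_0,t_1,t_2$ be coordinates on $\PP^{d-1}$ and $\PP^2$, and consider the Segre ring
\[ T\ =\ \bigoplus_{j\ge0}\ \CC[s]_j\otimes\CC[t]_j. \]
It is Cohen--Macaulay of dimension $d+2$. If $z_1,\ldots,z_d\in T_1$ is a regular sequence, then $T$ is free over $A=\CC[z_1,\ldots,z_d]$. Putting
\[ \fraq\ =\ (z_1,\ldots,z_d)^N\cdot T, \]
we see that $T/\fraq$ is two-dimensional, with a Hilbert function that does not depend on the regular sequence. So there is a constant $c=c(d,N)$ such that $\dim(T/\fraq)_n\le cn$ for all $n\ge1$. Fix an integer $n>N$ so large that
\begin{equation}\label{count}
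\dim\CC[s]_{n-1}\ >\ 2cn.
\end{equation}
This is possible because $d\ge3$.

Let $W\subseteq\PP^{d-1}$ be a smooth hypersurface of degree $n+d-3$, and let $\Gamma\subseteq\PP^2$ be a smooth curve of degree $n$, with equation $g(t)$. Both are projectively normal, and hence so is $V=W\times\Gamma$ in its Segre embedding. Write $R=T/\frp$ for its homogeneous coordinate ring, and note that $\frp_j=0$ for $j<n$.

The cone $X=\Spec R$ is normal of dimension $d$, and smooth away from its vertex $x$. Since $\omega_V=\OO_V(n-3)$, the divisor $K_X$ is Cartier, and the blow-up of $x$ is a log resolution with discrepancy $2-n$. Consequently
\[ \JJ(X,\frakm^\lambda)\ =\ \frakm^{\lfloor\lambda\rfloor+n-2}, \]
where for the rest of this section $\frakm=R_+$. Choose $z_1,\ldots,z_d\in T_1$ generally. They form a regular sequence on $T$ and a system of parameters on $R$, and they generate a reduction $\frc$ of $\frakm$.

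For $\ell\gg0$ the ideal $\frakm^\ell=R_{\ge\ell}$ is a multiplier ideal. Being a high truncation of a finitely generated graded $A$-module, it also has a linear resolution over $A$ \cite{EG}. Fix such an $\ell$, and let $M=\frakm^\ell(\ell)$ be this ideal, shifted so as to be generated in degree zero. Modules of finite length are unchanged by localizing at the vertex. So by Lemma \ref{criterion}, the theorem will follow once we show that
\begin{equation}\label{goal}
\Tor^R_p(M,R/\frc^N)\lra\Tor^R_p(M,\CC)
\end{equation}
is non-zero for every $p\ge2$.

Fix $p\ge2$, and put $\delta=n+p-2$. For a graded $T$-module $Q$ there is a spectral sequence of graded modules, natural in $Q$:
\[ E^2_{i,j}=\Tor^R_i\big(M,\Tor^T_j(R,Q)\big)\ \Longrightarrow\ \Tor^T_{i+j}(M,Q). \]
Set
\[ H=\Tor_1^T(R,T/\fraq)=\frac{\frp\cap\fraq}{\frp\fraq}, \qquad H'=\Tor_1^T(R,\CC)=\frac{\frp}{T_+\frp}. \]
The projection $T/\fraq\lra\CC$ gives a commutative square
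\[
\xymatrix{
\Tor^R_p(M,R/\frc^N)_\delta \ar[r]^{\alpha}\ar[d] & \Tor^R_{p-2}(M,H)_\delta \ar[d]^{\beta}\\
\Tor^R_p(M,\CC)_\delta \ar[r] & \Tor^R_{p-2}(M,H')_\delta
}
\]
whose horizontal arrows are the differentials $d_2$. The two lemmas that follow show that $\beta\alpha\ne0$.

\begin{lemma}
The map $\alpha$ is surjective.
\end{lemma}

\begin{proof}
We use the spectral sequence for $Q=T/\fraq$. Since $T$ is free over $A$,
\[ \Tor^T_{p-1}(M,T/\fraq)\ =\ \Tor^A_{p-1}\big(M,A/(z)^N\big). \]
Computing from the linear resolution of $M$, we find that this lives in degrees $\le(p-1)+(N-1)<\delta$. Thus $E^\infty_{p-2,1}$ vanishes in degree $\delta$.

The only differential arriving at position $(p-2,1)$ is $\alpha$. It remains to check that the differentials leaving this position vanish in degree $\delta$. Their targets are subquotients of $E^2_{p-2-j,\,j}$ with $j\ge2$. For such $j$ the module
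\[ \Tor^T_j(R,T/\fraq)\ =\ \Tor^T_{j-1}(\frp,T/\fraq) \]
lives in degrees $\ge n+N+j-2$, as one sees from the minimal resolution of $T/\fraq$. Hence $E^2_{p-2-j,\,j}$ lives in degrees at least
\[ (p-2-j)+(n+N+j-2)\ =\ \delta+N-2\ >\ \delta. \qedhere \]
\end{proof}

\begin{lemma}
The map $\beta$ is injective, and its source is non-zero.
\end{lemma}

\begin{proof}
Put $q=p-2$. If $P$ is a graded $R$-module that vanishes in degrees $<n$, then the reduced bar complex, with terms $M\otimes_\CC R_+^{\otimes i}\otimes_\CC P$, identifies $\Tor^R_q(M,P)_{n+q}$ with the space of cycles in
\[ M_0\otimes_\CC R_1^{\otimes q}\otimes_\CC P_n. \]
Indeed, there are no boundaries in this degree. This applies to $H$ and $H'$. Since $H_n=(\frp\cap\fraq)_n$ is a subspace of $H'_n=\frp_n$, it follows that $\beta$ is injective.

We now write down a non-zero cycle. By \eqref{count}, the linear map
\[ \CC[s]_{n-1}\lra(T/\fraq)_n^{\oplus2},\qquad \varphi\mapsto(s_0\varphi g,\ s_1\varphi g) \]
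has a non-zero element $\varphi$ in its kernel. Consider the matrices
\[
\mathbf f=\varphi g\begin{pmatrix}s_0\\ s_1\end{pmatrix},\quad
\Phi=\begin{pmatrix}t_0\\ t_1\end{pmatrix}\begin{pmatrix}s_1&-s_0\end{pmatrix},\quad
\Psi=\begin{pmatrix}s_0\\ s_1\end{pmatrix}\begin{pmatrix}t_1&-t_0\end{pmatrix}.
\]
The entries of $\mathbf f$ lie in $H_n$, those of $\Phi$ and $\Psi$ lie in $R_1$, and
\[ \Phi\,\mathbf f=0,\qquad \Psi\Phi=0,\qquad \Phi\Psi=0. \]
Define a row vector with entries in $M_0=R_\ell$ by
\[
\mathbf h=\begin{cases}
s_0^{\ell}t_0^{\ell-1}\cdot(t_1,\,-t_0)&\text{if $q$ is odd},\\
s_0^{\ell-1}t_0^{\ell}\cdot(s_1,\,-s_0)&\text{if $q$ is even}.
\end{cases}
\]
Then $\mathbf h\,\Phi=0$ in the first case, and $\mathbf h\,\Psi=0$ in the second. Put
\[ \theta\ =\ \mathbf h\otimes\underbrace{\cdots\otimes\Phi\otimes\Psi\otimes\Phi}_{q\text{ factors}}\otimes\,\mathbf f\ \in\ M_0\otimes R_1^{\otimes q}\otimes H_n. \]
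The notation means that we form the matrix product, multiplying entries by the tensor product over $\CC$.

Each term of the bar differential multiplies two adjacent factors, so $\theta$ is a cycle. (When $q=0$ there is nothing to check.) Within each factor the entries are linearly independent over $\CC$. So the simple tensors that make up $\theta$ are linearly independent, and $\theta\ne0$.
\end{proof}

Thus the map \eqref{goal} is non-zero, and Theorem \ref{ThmD} is proved.

\section{Corollaries and Examples}

We first record two consequences of Theorem \ref{ThmB}. Both use the inclusion
\begin{equation}\label{module}
\ol{\frakm^a}\cdot\JJ\big((X,\Delta');\frakm^j\big)_x\ \subseteq\ \JJ\big((X,\Delta');\frakm^{a+j}\big)_x,
\end{equation}
which is immediate from the definition on a log resolution. The case $j=0$, $a=d$ gives the improvement of \cite[Corollary B]{LLS} mentioned in the Introduction.

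\begin{corollary}
Let $x\in X$ be any point, let $(X,\Delta')$ be a pair, and put $\tau=\JJ((X,\Delta');\OO_X)_x$. Then for every $p\ge1$, no minimal $p$-th syzygy of $\JJ$ vanishes modulo $\tau\cdot\ol{\frakm^d}$. \qed
\end{corollary}

The next statement interpolates between the smooth and the log terminal cases.

\begin{corollary}\label{lct}
Assume that $(X,\Delta')$ is KLT at $x$, and let $t$ be the log canonical threshold of $\frakm$ with respect to this pair. Then no minimal $p$-th syzygy of $\JJ$ vanishes modulo $\ol{\frakm^{e}}$, where
\[ e\ =\ d+1-\min\{p,\lceil t\rceil\}. \]
In particular, the bound of \cite{LL} holds unchanged for $p\le\lceil t\rceil$.
\end{corollary}

\begin{proof}
Put $j=\lceil t\rceil-1$. Then $0\le j<t$, so $\JJ((X,\Delta');\frakm^j)_x=\OO$. The Skoda complex shows that $\JJ((X,\Delta');\frakm^d)_x\ne\OO$, so $j<d$. By \eqref{module}, the ideal of Theorem \ref{ThmB} contains $\ol{\frakm^{d-j}}\cap\ol{\frakm^{k_p}}=\ol{\frakm^e}$.
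\end{proof}

We now complete the proof of Theorem \ref{ThmC}. The following example extends \cite[Example 3.1]{LLS}, which deals with first syzygies on a surface.

\begin{example}\label{cones}
Let $S=\CC[x_0,\ldots,x_d]$, with homogeneous maximal ideal $\frn$. For $n\ge2$ put
\[ R\ =\ S/(x_0^n+\cdots+x_d^n), \]
and let $x$ be the vertex of $X=\Spec R$. The blow-up of $x$ is a log resolution with discrepancy $d-n$. Hence $\frakm^a$ is a multiplier ideal whenever $a\ge\max\{1,n-d\}$, and $\JJ(X,\frakm^d)=\frakm^n$. We claim:
\begin{quote}
For $1\le a\le n-1$, the ideal $\frakm^a$ has a minimal $p$-th syzygy that vanishes modulo $\frakm^{n-a}$ if $p$ is odd, and modulo $\frakm^a$ if $p$ is even.
\end{quote}

To see this, note that $R/\frakm^a=S/\frn^a$. In the minimal $S$-free resolution $E$ of this module, $E_0=S$ and $E_i$ is generated in degree $a+i-1$ for $i\ge1$. The construction of Shamash and Eisenbud \cite[\S 7]{Eis} gives a graded $R$-free resolution $G$ of $R/\frakm^a$ with
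\[ G_i\ =\ \bigoplus_{j\ge0}\ E_{i-2j}\otimes_S R(-jn). \]
The components of its differential come from the differential of $E$ and from homogeneous maps $E_i(-sn)\lra E_{i+2s-1}$ with $s\ge1$. The entries of the latter have degree $s(n-2)+1$ if $i\ge1$, and $s(n-2)+2-a\ge n-a$ if $i=0$. These degrees are positive, so $G$ is minimal.

The largest degree of a generator of $G_{2j}$ is $jn$, and that of $G_{2j+1}$ is $jn+a$. Thus the image in $G_p$ of a generator of $G_{p+1}$ of largest degree has entries of degree $\ge n-a$ for odd $p$, and of degree $\ge a$ for even $p$. As $F_p=G_{p+1}$, the claim follows.

Now take $a=1$ for odd $p$, and $a=n-1$ for even $p$. If $n\le d+1$, we obtain for \emph{every} $p\ge1$ a multiplier ideal with a minimal $p$-th syzygy that vanishes modulo $\frakm^{n-1}$.
\begin{enumerate}
\item[(a)] When $n=d$ the singularity is canonical. So Theorem \ref{ThmC}(ii) is optimal.
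\item[(b)] When $n=d+1$ it is log canonical. So parts (i) and (iii) of Theorem \ref{ThmC} are optimal.
\item[(c)] When $2\le n\le d$ the threshold of $\frakm$ is $t=d+1-n$. So Corollary \ref{lct} is optimal on this variety for all $p\ge t$.
\end{enumerate}
For even $p$ no restriction on $n$ is needed, because $\frakm^{n-1}$ is always a multiplier ideal. In particular, the order of vanishing of second syzygies is unbounded already on hypersurfaces of fixed dimension. \qed
\end{example}

The exponent $d+1-p$ in Theorems \ref{ThmA} and \ref{ThmB} cannot be lowered either, even at smooth points. For $p=1$ this is \cite[Example 2.3]{LL}, and that paper refers to the thesis of K.~Lee for further boundary examples. Here is a construction that works for all $p\le d-1$.

\begin{example}
We exhibit a multiplier ideal on $\CC^d$ with a minimal $p$-th syzygy that vanishes modulo $\frakm^{d-p}$. If $p=d-1$, take $\frakm$ itself. If $1\le p\le d-2$, let $\fra$ be the radical ideal generated by $p+1$ general forms of degree $b\ge d$. Blowing up the origin and then the proper transform of the zero locus of $\fra$, one finds
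\[ \JJ\ =\ \JJ(\CC^d,\fra^{p+1})\ =\ \fra\cap\frakm^a, \qquad a=(p+1)b-d+1. \]
The module $\Tor_i(\fra/\JJ,\CC)$ lives in degrees $\le a+i-1$. For $i\le p$, the module $\Tor_i(\fra,\CC)$ is non-zero and concentrated in degree $(i+1)b$. Since $pb<a$, the long exact sequence shows that $F_{p-1}$ is generated in degrees $\le a+p-1$. It also shows that $F_p$ has a generator of degree $(p+1)b=a+d-1$. The image of this generator lies in $\frakm^{d-p}F_{p-1}$. \qed
\end{example}

We do not know whether the three parts of Theorem \ref{ThmA} can be merged into one.

\begin{question}
Let $\OO$ be Cohen--Macaulay, and let $\frc$ be an arbitrary parameter ideal. Can a minimal $p$-th syzygy of a multiplier ideal vanish modulo $\frc\cap\ol{\frc^{k_p}}$?
\end{question}

\noi By Theorem \ref{ThmA}, this can happen only if $1<p<d$ and $\frc$ is not a reduction of $\frakm$.

\end{document}
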